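# The Cuntz semigroup and the Baire category theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Baire category argument produces suprema in the Cuntz semigroup in one step, and leads to a short proof that this semigroup is a functor into the category $\mathcal Cu$ preserving inductive limits.

**1.** In [8], Coward, Elliott, and Ivanescu showed that the invariant introduced by Cuntz in [9], once stabilized, belongs to a category $\mathcal Cu$ of ordered semigroups and preserves sequential inductive limits. The purpose of this note is to give a simpler proof of that result (Theorems 1 and 2 below). The same method also gives their theorem on algebras of stable rank one (Theorem 3).

The main difficulty is the existence of suprema. This has been proved with Hilbert modules in [8] (see also [3]), with positive elements in [18] and [10], and, for separable algebras, with open projections in [5]. The arguments of [8], [5], and [10] share one plan. The given sequence is cut down and diagonalized, the new terms are moved into a nested chain of modules or hereditary subalgebras, and the union of the chain is shown to represent the supremum. The terms are moved by means of Lemma 2.2 of [12] and the stabilization theorem, or by unitaries implementing Cuntz comparison.

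None of these steps or tools is needed. The elements lying below some term of the sequence have as their closure a complete metric space, and a generic point of that space represents the supremum. I have not found this argument in the literature. It also describes the elements below a supremum (see (3)), and the remaining properties follow quickly from that description.

We shall work with positive elements. The definition in [8] uses Hilbert modules, and the two definitions are proved equivalent in Appendix 4. No separability is assumed anywhere.

Let $A$ be a C\*-algebra and put $D=A\otimes\mathcal K$. For $a,b\in D_+$, write $a\precsim b$ if $a$ lies in the closure of $\{rbr^*: r\in D\}$, and $a\sim b$ if also $b\precsim a$. Allowing $r$ to be a multiplier of $D$ gives the same relation. The relation is transitive, and the set $\{a:a\precsim b\}$ is closed.

Two standard observations will be used. The first is that
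$$a\precsim b\quad\text{for every positive } a\in\overline{bDb},\tag{1}$$
as one sees by taking $r=a^{1/2}(b+1/n)^{-1/2}$. This applies when $a\le b$, and when $a$ is a continuous function of $b$ vanishing at $0$. It also gives $x^*x\precsim (x^*x)^2=x^*(xx^*)x\precsim xx^*$, so that $x^*x\sim xx^*$.

The second, due to Rørdam [17], is that for $a,b\in D_+$ and $\varepsilon>0$,
$$a\le b+\varepsilon\quad\Longrightarrow\quad (a-\varepsilon)_+\precsim b.\tag{2}$$
Indeed, $e=(a-\varepsilon)_+$ satisfies $e^3=e(a-\varepsilon)e\le ebe$, and (1) applies. The hypothesis of (2) holds whenever $\|a-b\|\le\varepsilon$.

Let $\mathcal Cu\,A=D_+/\!\sim$, ordered by $\precsim$. Fix isometries $u,v\in 1\otimes B(\ell^2)$ with $uu^*+vv^*=1$, and put $a\oplus b=uau^*+vbv^*$. The operation $\oplus$ respects $\precsim$ (use elements $r\oplus r'$), and conjugation by a multiplier isometry does not change a class. Hence $[a]+[b]=[a\oplus b]$ makes $\mathcal Cu\,A$ an ordered abelian semigroup with zero as its least element.

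In an ordered set, $x\ll y$ means that every increasing sequence whose supremum majorizes $y$ has a term majorizing $x$. Directed sets will be non-empty and directed upwards. A countable directed set has a cofinal increasing sequence, so the two notions may be used interchangeably.

**Theorem.** *For every C\*-algebra $A$, the ordered semigroup $\mathcal Cu\,A$ has the following properties.*

*(i) Every countable directed subset has a supremum.*

*(ii) Every element $x$ is the supremum of a sequence $x_1\ll x_2\ll\cdots$. The set $\{y:y\ll x\}$ contains this sequence, and is directed with respect to both $\le$ and $\ll$.*

*(iii) $\sup(E_1+E_2)=\sup E_1+\sup E_2$ for countable directed subsets $E_1$ and $E_2$.*

*(iv) If $x_1\ll y_1$ and $x_2\ll y_2$, then $x_1+x_2\ll y_1+y_2$.*

*Proof.* Note first that every $r\in D$ is a norm limit of left invertible multipliers. Let $p_n\in1\otimes B(\ell^2)$ be the projection onto the first $n$ coordinates, and let $v_n$ be the shift by $n$ places. Then
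$$w_n=p_nr+\tfrac1n v_n\longrightarrow r,\qquad nv_n^*w_n=1.$$
Consequently, for $b\in D_+$, the element $rbr^*$ is the limit of the elements $w_nbw_n^*$, each of which is equivalent to $b$. (This perturbation recalls the proof of the stabilization theorem in [14]. A stronger approximation property of stable algebras appears in [4].)

Let $E\subseteq D_+$ be countable and directed with respect to $\precsim$. Consider the non-empty complete metric space
$$F=\overline{\{rbr^*: r\in D,\ b\in E\}}.$$
For each $a\in E$, the set
$$G_a=\{s\in F: a\precsim s\}=\bigcap_{m\ge1}\ \bigcup_{r\in D}\ \{s\in F:\|rsr^*-a\|<1/m\}$$
is a $G_\delta$ in $F$. It is also dense. Indeed, as $E$ is directed, the elements $rbr^*$ with $b\in E$ and $a\precsim b$ are dense in $F$. Each of these is a limit of elements equivalent to $b$, and such elements belong to $G_a$.

By Baire's theorem there is an $s\in F$ belonging to every $G_a$, so that $[s]$ is an upper bound for the classes of $E$. If $[t]$ is any upper bound, then the closed set $\{c:c\precsim t\}$ contains $F$, and hence contains $s$. This proves (i).

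Taking $t=s$ shows that $F\subseteq\{c:c\precsim s\}$. The reverse inclusion holds because $F$ is closed, contains $s$, and is invariant under the maps $c\mapsto rcr^*$. Thus
$$[c]\le\sup_{b\in E}\,[b]\iff c\text{ is a limit of elements }rbr^*\text{ with }r\in D,\ b\in E.\tag{3}$$

To prove (iii), let $[s_k]=\sup E_k$ for $k=1,2$. By (3), $s_1\oplus s_2$ is a limit of elements $(r_1\oplus r_2)(b_1\oplus b_2)(r_1\oplus r_2)^*$ with $[b_k]\in E_k$. So $[s_1]+[s_2]\le\sup(E_1+E_2)$, and the reverse inequality is clear.

Next, suppose that $[a]\le\sup\,[b_n]$ for an increasing sequence $([b_n])$, and let $\varepsilon>0$. By (3), $\|a-rb_nr^*\|<\varepsilon$ for some $r$ and $n$. By (2), $(a-\varepsilon)_+\precsim b_n$. Hence $[(a-\varepsilon)_+]\ll[a]$.

Applying this to cut-downs of $a$ shows that the sequence $x_n=[(a-1/n)_+]$ satisfies $x_n\ll x_{n+1}$. Its supremum is $x=[a]$, because $(a-1/n)_+\to a$. If $y\ll x$, then $y\le x_n\ll x_{n+1}\ll x$ for all large $n$. This proves (ii), and also shows that
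$$y\ll[a]\iff y\le[(a-\varepsilon)_+]\text{ for some }\varepsilon>0.\tag{4}$$
Since $(a\oplus b-\varepsilon)_+=(a-\varepsilon)_+\oplus(b-\varepsilon)_+$, property (iv) follows from (4). ∎

**2.** The objects of the category $\mathcal Cu$ are the ordered abelian semigroups with zero as least element that satisfy (i) to (iv). The second sentence of (ii) follows from the first, as we have just seen. The morphisms are the additive maps preserving zero, the order, suprema of countable directed sets, and $\ll$.

The following theorem was proved for sequences in [8], and for arbitrary directed systems by Antoine, Perera, and Thiel in [2]. The limit used below is not new: it is the round ideal completion of domain theory, brought to this subject in [2] (see also [1] and [11]). We need only a special case, and prove it in full. Suprema in this completion are unions, so here too no diagonal argument occurs.

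**Theorem.** *The Cuntz semigroup is a functor from C\*-algebras and \*-homomorphisms to $\mathcal Cu$. Every directed system in $\mathcal Cu$, and in particular every sequence, has an inductive limit, and the functor preserves inductive limits.*

*Proof.* A \*-homomorphism $\varphi:A\to B$ induces the map $[a]\mapsto[(\varphi\otimes\mathrm{id})(a)]$. This map clearly preserves zero, sums, and order, and the assignment respects composition. The map preserves suprema by (3), and $\ll$ by (4).

Now let $(S_i)$ be a directed system in $\mathcal Cu$, and let $M$ be its limit as a system of abelian monoids. We use the same letter for an element of $S_i$ and for its images. For $x,y\in M$, write $x\prec y$ if $x\ll y$ at some stage, and so at all later stages. This relation is transitive, is compatible with addition, and satisfies $0\prec x$ for all $x$. For $R\subseteq M$ put
$$R^\prec=\{z\in M: z\prec x\text{ for some }x\in R\},$$
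and write $x^\prec$ for $\{x\}^\prec$.

If $E$ is a countable directed subset of some $S_i$, then
$$(\sup E)^\prec=E^\prec.\tag{5}$$
For suppose that $z\ll\sup E$ at a later stage, where the supremum is still that of $E$. By (ii), there is a $z'$ with $z\ll z'\ll\sup E$. Then $z\ll z'\le x$ for some $x\in E$. The other inclusion is clear.

Call $R\subseteq M$ *round* if it is countable and non-empty, and for all $x,y\in R$ there is a $z\in R$ with $x\prec z$ and $y\prec z$. Let
$$S=\{R^\prec: R\text{ round}\},$$
ordered by inclusion. For round sets $R$ and $Q$, the inclusion $R^\prec\subseteq Q^\prec$ is equivalent to $R\subseteq Q^\prec$. Since $\prec$ is additive, the rule $R^\prec+Q^\prec=(R+Q)^\prec$ is therefore well defined and monotone. It makes $S$ an ordered abelian semigroup whose zero, $0^\prec$, is the least element.

If a countable family $(R_n^\prec)$ is directed, then $\bigcup R_n$ is round. So the union $\bigcup R_n^\prec$ belongs to $S$, which gives (i). Property (iii) follows from the identity $\bigcup R_n+\bigcup Q_m=\bigcup_{n,m}(R_n+Q_m)$.

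Each $x\in S_i$ is the supremum of a sequence $x_1\ll x_2\ll\cdots$. The terms form a round set, and $x^\prec=\{x_1,x_2,\dots\}^\prec\in S$ by (5). Adding two such sequences termwise shows that $x\mapsto x^\prec$ is additive. By (5) again, this map preserves order and countable directed suprema on each $S_i$. Moreover,
$$x\in I\in S\quad\Longrightarrow\quad x^\prec\ll I,\tag{6}$$
because if $I\subseteq\bigcup I_n$ with $I_n\in S$, then $x$ lies in some $I_n$, and so $x^\prec\subseteq I_n$. In particular, $x\prec y$ implies $x^\prec\ll y^\prec$.

A round set $R$ contains a cofinal sequence $x_1\prec x_2\prec\cdots$, and $R^\prec=\bigcup x_n^\prec$. This gives (ii). Together with (6), it shows that $J\ll R^\prec$ exactly when $J\subseteq x^\prec$ for some $x\in R$, and (iv) follows by additivity of $x\mapsto x^\prec$. Thus $S$ belongs to $\mathcal Cu$, and the maps $S_i\to S$ are compatible morphisms.

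Let compatible morphisms $S_i\to T$ be given. They define an additive map $f:M\to T$ taking $\prec$ to $\ll$. A morphism $g:S\to T$ with $g(x^\prec)=f(x)$ for all $x$ can only be given by
$$g(R^\prec)=\sup f(R).$$
This formula does define an order-preserving map, and $g(x^\prec)=f(x)$ because the maps $S_i\to T$ preserve suprema. The map $g$ is additive by (iii) in $T$, and preserves suprema because in $S$ these are unions. Finally, if $J\ll R^\prec$, choose $x\prec y$ in $R$ with $J\subseteq x^\prec$. Then $g(J)\le f(x)\ll f(y)\le g(R^\prec)$. Hence $S$ is the inductive limit.

It remains to consider $A=\varinjlim A_i$. Take $S_i=\mathcal Cu\,A_i$ and $T=\mathcal Cu\,A$, and let us show that $g$ is an order isomorphism. Recall that $D=\varinjlim(A_i\otimes\mathcal K)$. So the elements coming from the stages are dense in $D$, and the norm of such an element is the limit of its norms at the stages.

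Suppose that $g(R^\prec)\le g(Q^\prec)$, and let $x\in R$. Choose $x'\in R$ with $x\prec x'$. By (4), at some stage we have $x'=[a]$ and $x\le[(a-\varepsilon)_+]$ for some $\varepsilon>0$. Since $f(x')\le\sup f(Q)$, (3) gives an element $y=[b]$ of $Q$ and an $r\in D$ such that
$$\|a-rbr^*\|<\varepsilon\quad\text{in }D.$$
We may take $r$ to come from a stage, and the inequality then holds at a sufficiently late stage. At that stage $x\le y$, by (2). As $y\prec y'$ for some $y'\in Q$, we obtain $x\in Q^\prec$. Thus $R^\prec\subseteq Q^\prec$, and $g$ is an order embedding.

To see that $g$ is surjective, let $a\in D_+$, and put $\varepsilon_n=3^{-n}$. Choose positive elements $b_n$ coming from stages with $\|a-b_n\|\le\varepsilon_n$, and set $c_n=(b_n-2\varepsilon_n)_+$. Then $a\le c_n+3\varepsilon_n$ and $b_n\le(a-\varepsilon_n)_++2\varepsilon_n$. By (2),
$$(a-\varepsilon_{n-1})_+\precsim c_n\precsim(a-\varepsilon_n)_+ .$$
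So the classes $[c_n]$ increase, with supremum $[a]$. Each $c_n$ comes from a stage, so $[c_n]=g(I_n)$ for some $I_n\in S$. The $I_n$ increase because $g$ is an order embedding, and $g(\sup I_n)=[a]$. ∎

**3.** The following result was obtained in [8] by an approximate intertwining. There is a later argument with positive elements in [7] (see also [10]). It too can be proved by choosing a generic element. As in [16], stable rank one enters only through approximation by invertible elements in hereditary subalgebras.

Here $[X]$ denotes the Cuntz class of a module. We use the description of modules given in Appendix 4: $H$ is the standard Hilbert $A$-module, and $X_t=\overline{tH}$ for $t\in D$.

**Theorem.** *Let $A$ have stable rank one, and let $X$ and $Y$ be countably generated Hilbert $A$-modules. Then $[X]\le[Y]$ if and only if $X$ is isomorphic to a closed submodule of $Y$, and $[X]=[Y]$ if and only if $X\cong Y$.*

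*Proof.* The "if" statements hold for every $A$ (see Appendix 4). For the converses, we may take $X=X_a$ and $Y=X_b$ with $a,b\in D_+$ and $a\precsim b$. Stable rank one passes to the stabilization and to hereditary subalgebras ([15]; see also Section 2 of [10]). Hence the invertible elements are dense in $\overline{bDb}+\mathbb C1$.

In the Banach space $L=\overline{bDa}$, consider the open sets
$$U_m=\{t\in L:\|t^*r-a\|<1/m\text{ for some }r\in D\}.$$
Let us show that each is dense. Put $e_n=a(a+1/n)^{-1}$. As $e_n\precsim b$, we may choose $r_n\in D$ with $\|r_nbr_n^*-e_n\|<1/n$. The elements $s_n=b^{1/2}r_n^*e_n$ of $L$ satisfy $\|s_n^*s_n-e_n^3\|<1/n$. So they are bounded, $s_n^*s_na\to a$, and $ts_n^*s_n\to t$ for every $t\in L$.

Given $t\in L$, choose an invertible $g_n\in\overline{bDb}+\mathbb C1$ within $1/n$ of $ts_n^*\in\overline{bDb}$. Then $g_ns_n\in L$, $g_ns_n\to t$, and
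$$(g_ns_n)^*\,(g_n^*)^{-1}s_na=s_n^*s_na\longrightarrow a.$$
Thus $g_ns_n\in U_m$ for large $n$, as required.

By Baire's theorem, $a\in\overline{t^*D}$ for all $t$ in a dense $G_\delta$ subset of $L$. For such $t$,
$$X_a=X_{t^*}\cong X_t\subseteq X_b .$$
If also $b\precsim a$, then by symmetry $X_t=X_b$ for all $t$ in a second dense $G_\delta$ subset of $L$. Any $t$ in both subsets gives $X_a\cong X_b$. ∎

**4. Appendix.** Let us check that the functor studied above is the one defined in [8]. This identification is known ([8], [3]). We prove it from (1) and elementary facts about Hilbert modules, using polar decomposition in place of Lemma 2.2 of [12] (compare [6]).

In [8], a subobject (that is, a countably generated closed submodule) $Z$ of $X$ is called compactly contained, $Z\subset\subset X$, if some self-adjoint compact endomorphism of $X$ is the identity on $Z$. For countably generated $X$ and $Y$, the relation $[X]\le[Y]$ means that every $Z\subset\subset X$ is isomorphic to some $Z'\subset\subset Y$. Addition is direct sum, and a homomorphism $\varphi:A\to B$ acts by $X\mapsto X\otimes_\varphi B$.

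Let $H=\ell^2(A)$, so that $\mathcal K(H)=D$. Write $X_t=\overline{tH}$ for $t\in D$, and $\theta_{\xi,\eta}$ for the operator $\zeta\mapsto\xi\langle\eta,\zeta\rangle$. We need two standard facts (see [13], Chapters 1 and 3).

(a) If $t:X\to Y$ is adjointable, then $\overline{t^*Y}=\overline{t^*tX}=\overline{|t|X}$. The map $|t|\xi\mapsto t\xi$ extends to an isomorphism of this module onto $\overline{tX}$.

(b) For $a\in D_+$, the closed span in $D$ of the operators $\theta_{\xi,\eta}$ with $\xi,\eta\in X_a$ is $\overline{aDa}$. Restriction identifies this algebra with $\mathcal K(X_a)$. (Restriction is injective, since an element $k$ of $\overline{aDa}$ vanishing on $X_a$ has $kk^*=0$.)

Every countably generated module $X$ is isomorphic to some $X_a$. To see this, choose generators $\xi_n$ with $\|\xi_n\|\le2^{-n}$. The map $t:H\to X$ given by $(a_n)\mapsto\sum\xi_na_n$ is adjointable and has dense range. The operator $a=t^*t$ is the matrix $(\langle\xi_i,\xi_j\rangle)$, which lies in $D_+$, and $X\cong X_a$ by (a).

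Conversely, any $a\in D_+$ is a limit of finite sums of operators $\theta_{\xi,\eta}$, and the countably many vectors $a\xi$ that arise generate $X_{a^2}=X_a$. Note also that $X_{(a-\varepsilon)_+}\subset\subset X_a$, as is witnessed by a continuous function of $a$ equal to $0$ at $0$ and to $1$ on $[\varepsilon,\infty)$.

Let us show that $[X_a]\le[X_b]$ if and only if $a\precsim b$.

Suppose that $a\precsim b$ and $Z\subset\subset X_a$. By (b), some self-adjoint $k\in\overline{aDa}$ is the identity on $Z$. By (1), $k^2\precsim b$. So there are $r\in D$ and $\delta>0$ with $\|k^2-r(b-\delta)_+r^*\|<\frac12$. Put
$$e=(k^2-\tfrac12)_+,\qquad t=(b-\delta)_+^{1/2}\,r^*e .$$
Then $e$ acts on $Z$ as the scalar $\frac12$, and $e^3=e(k^2-\frac12)e\le t^*t$. Hence, using (a),
$$Z\subseteq X_e=X_{e^3}\subseteq X_{t^*t}\cong X_t\subseteq X_{(b-\delta)_+}\subset\subset X_b .$$
This proves that $[X_a]\le[X_b]$.

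For the converse, let $c\in D_+$, and let $w$ be an isomorphism of $X_c$ onto a closed submodule of $X_b$. For $\xi,\eta\in X_c$ we have $w\theta_{\xi,\eta}=\theta_{w\xi,\eta}\in\overline{bD}$. As $w$ is isometric, (b) shows that $x=wc^{1/2}$ belongs to $\overline{bD}$. Therefore $c=x^*x\sim xx^*\in\overline{bDb}$, and $c\precsim b$ by (1). If $[X_a]\le[X_b]$, this applies to $c=(a-\varepsilon)_+$ for every $\varepsilon>0$, and so $a\precsim b$. Taking $c=a$ instead gives the "if" statements of Theorem 3.

Clearly $X_{a\oplus b}\cong X_a\oplus X_b$. Finally, let $\varphi:A\to B$ be a \*-homomorphism, applied entrywise to vectors and matrices. The map $\xi\otimes d\mapsto\varphi(\xi)d$ preserves inner products, and identifies $X_a\otimes_\varphi B$ with the closed span of $\varphi(a)\varphi(H)B$ in $\ell^2(B)$. This span is contained in $X_{\varphi(a)}$. It contains the range of $\varphi(a)^2$, since $\varphi(a)$ is a limit of sums of operators $\theta_{\varphi(\xi),\varphi(\eta)}$. So it equals $X_{\varphi(a)}$.

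Thus $[a]\mapsto[X_a]$ is a natural isomorphism of ordered semigroups, and Theorems 1 and 2 hold in the form given in [8].
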